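\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\str#1{\mathbf{#1}}
\DeclareMathOperator{\tp}{tp}

\begin{document}
\title{Forbidden cycles and big Ramsey degrees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that binary structures described by forbidden induced cycles have finite big Ramsey degrees. It uses no envelopes and assumes no Ramsey-type theorem.
\end{abstract}

\section{Introduction}
All structures in this note are finite or countably infinite, in a fixed finite relational language $L$ whose symbols have arity one or two. Substructures are induced, and $\binom{\str B}{\str A}$ stands for the set of embeddings $\str A\to\str B$. Let $\str A$ be a finite substructure of an infinite structure $\str K$. Its \emph{big Ramsey degree} in $\str K$ is the smallest $l$ such that, for any finite colouring of $\binom{\str K}{\str A}$, some embedding $f\colon\str K\to\str K$ leaves at most $l$ colours on $\binom{f(\str K)}{\str A}$. If such an integer $l$ exists for each $\str A$, then $\str K$ has \emph{finite big Ramsey degrees}.

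Two distinct vertices are \emph{adjacent} if they form, in some order, a pair in some relation. A structure is \emph{irreducible} if its adjacency graph is complete. An \emph{induced cycle} is a substructure whose adjacency graph is a cycle of length at least three. As in~\cite{HN}, a \emph{(strong) completion} of $\str B$ to an irreducible structure $\str K$ is an injective homomorphism $\str B\to\str K$ which is an embedding on every irreducible substructure of $\str B$.

We reprove the main result of Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril and Vena~\cite{cycles}.

\begin{theorem}[{\cite[Theorem 1]{cycles}}]\label{thm:main}
Let $\str K$ be a countably infinite irreducible $L$-structure with the following property.
\begin{enumerate}[label=\textup{(C)}]
\item\label{C} If all induced cycles of a countable structure $\str B$ have completions to $\str K$, and all irreducible substructures of $\str B$ on at most two vertices embed into $\str K$, then $\str B$ has a completion to $\str K$.
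\end{enumerate}
Then $\str K$ has finite big Ramsey degrees.
\end{theorem}

Results of this kind go back to Laver's work on the order of the rationals; see~\cite[Chapter 6]{Tod} and the survey~\cite{HZ}. Dobrinen~\cite{Dob} treated the universal homogeneous triangle-free graph by forcing, and Hubi\v cka~\cite{Hub} brought the Carlson--Simpson theorem~\cite{CS} into the subject. Theorem~\ref{thm:main} grew out of his method and applies, for example, to the Urysohn spaces with distances $1,\dots,\delta$. Further tree theorems have since been developed for big Ramsey degrees~\cite{successor,HKS}, but the only earlier proof of Theorem~\ref{thm:main} known to us is the original one.

That proof rests on the Carlson--Simpson theorem and on the theory of envelopes and embedding types from~\cite{Hub}. We keep three of its ideas: coding vertices by words of pair types, duplicating a vertex, and triangulating a cycle from its shortest word. The savings are the following.
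\begin{enumerate}[label=(\roman*)]
\item The auxiliary structure is just a union of copies of $\str K$. It needs no compatibility conditions, and its self-embeddings play no role.
\item In~\cite{cycles}, a cycle with several shortest words requires a second argument, which passes to a quotient and lifts a completion back by a separate lemma. We append to each word one letter, describing how the vertex is joined to its own duplicate. This removes both the second argument and the lifting lemma.
\item A tuple of words is read as one word in a product alphabet, so envelopes and embedding types disappear. What remains is a statement about colouring single words, Proposition~\ref{prop:words}. We prove it in about a page from the existence of idempotents in compact semigroups.
\end{enumerate}

Proposition~\ref{prop:words} is a reformulation of the case of the Carlson--Simpson theorem used in~\cite{cycles}. A reader who grants that theorem may stop after Section~\ref{sec:main}. The passage to a product alphabet, with words classified by the first occurrences of their letters, was used by Ma\v sulovi\'c~\cite[Section 3]{Mas} for the Cantor set, and is related to the slices of~\cite{Hub}. The sources of the semigroup argument are given in Section~\ref{sec:words}.

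\section{Preliminaries}
The \emph{type} $\tp(u,v)$ of two distinct vertices of a structure is the structure on $\{0,1\}$ for which $0\mapsto u$, $1\mapsto v$ is an embedding. In particular, it records the one-vertex substructures on $u$ and on $v$. Since arities are at most two, an injective map to an irreducible structure is a completion exactly when it preserves one-vertex substructures and the types of adjacent pairs.

We write $\Gamma^*$ for the set of finite words in an alphabet $\Gamma$. A word $U$ has length $|U|$ and letters $U_0,U_1,\dots$. Deleting all but the first occurrence of each letter of $U$ gives a word $\pi(U)$; thus $\pi(bbabca)=bac$.

By a \emph{parameter word} we mean an infinite word $W=w_0w_1w_2\cdots$ in the alphabet $\omega$, where each block $w_j\in\{0,\dots,j\}^*$ begins with $j$. Equivalently, every $j\in\omega$ occurs in $W$, and the position $m_W(j)$ of its first occurrence increases with $j$. For a word $U$ of finite length $n$, the word $W(U)$ arises from $w_0\cdots w_{n-1}$ by writing $U_j$ in place of each $j$. So $W(U)$ has length $m_W(n)$ and letters $W(U)_i=U_{W_i}$. We need two properties of this operation.
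\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The same letters occur in $U$ and in $W(U)$. If $U$ begins with $Xa$, where $a$ is a letter, then $W(U)$ begins with $W(X)a$.
\item\label{S2} For parameter words $W$ and $V$, the formula $Z_i=V_{W_i}$ defines a parameter word with $m_Z=m_W\circ m_V$. Hence $Z(U)=W(V(U))$ for all $U$.
\end{enumerate}

\begin{proposition}\label{prop:words}
For every finite alphabet $\Gamma$ and every finite colouring $\chi$ of $\Gamma^*$, there is a parameter word $W$ such that $\chi(W(U))$ depends only on $\pi(U)$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Fix $\str K$ as in Theorem~\ref{thm:main}, with vertex set $\omega$. Let $\Sigma$ be the finite set of types of pairs of distinct vertices of $\str K$. Each parameter word will give a copy of $\str K$ whose vertices lie in $\Sigma^*$. We complete the union of all these copies to $\str K$, and then Proposition~\ref{prop:words} selects a copy with few colours.

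First we extend $\tp$ to the diagonal.

\begin{lemma}\label{lem:twin}
There is a map $t\colon\omega\times\omega\to\Sigma$ such that for all $z,u,v\in\omega$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ta} if $z\ne v$, then $t(z,v)=\tp(z,v)$;
\item\label{tb} if $u\ne v$, then $\str K$ has distinct vertices $z^*,u^*,v^*$ with
\[
\tp(z^*,u^*)=t(z,u),\quad \tp(z^*,v^*)=t(z,v),\quad \tp(u^*,v^*)=\tp(u,v).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Given $z$, add to $\str K$ a vertex $z'$ which is not adjacent to $z$ and satisfies $\tp(z',v)=\tp(z,v)$ for all $v\in\omega\setminus\{z\}$. The new structure has only one non-adjacent pair, so its induced cycles are triangles. Each of its irreducible substructures, triangles included, omits $z$ or $z'$ and therefore embeds into $\str K$. Thus \ref{C} gives a completion $c_z$. Put $t(z,v)=\tp(c_z(z'),c_z(v))$ for all $v\in\omega$. Then \ref{ta} holds, and $c_z(z'),c_z(u),c_z(v)$ witness \ref{tb}.
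\end{proof}

\begin{definition}
For a parameter word $W$ and a vertex $v$ of $\str K$, put
\[
\varphi_W(v)=t(W_0,v)\,t(W_1,v)\cdots t(W_m,v)\in\Sigma^*,\qquad\text{where } m=m_W(v).
\]
Let $\str G$ be the union of the images of $\str K$ under all the maps $\varphi_W$. That is, its vertices are the words $\varphi_W(v)$, and $R_{\str G}=\bigcup_W\varphi_W(R_{\str K})$ for each $R\in L$.
\end{definition}

\begin{observation}\label{obs:emb}
Every $\varphi_W$ is an embedding $\str K\to\str G$. Adjacent vertices $U,V$ of $\str G$ have different lengths, and if $|U|<|V|$, then $\tp(U,V)=V_{|U|-1}$.
\end{observation}
\begin{proof}
Let $u<v$, $U=\varphi_W(u)$ and $V=\varphi_W(v)$. Then $|U|<|V|$, so $\varphi_W$ is injective, and $V_{|U|-1}=t(u,v)=\tp(u,v)$. Moreover, for any $v$, each letter of $\varphi_W(v)$ induces on $\{1\}$ a copy of the substructure of $\str K$ on $\{v\}$. Hence the relations that a copy $\varphi_W(\str K)$ places on one or two of its words can be read from those words, without knowing $W$. So any two copies agree on their intersection, and each is a substructure of $\str G$. By definition, every adjacent pair of $\str G$ lies in one of them.
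\end{proof}

\begin{lemma}\label{lem:completion}
There is a completion $c\colon\str G\to\str K$.
\end{lemma}
\begin{proof}
The structure $\str G$ is countable, and each of its vertices and adjacent pairs lies in a copy of $\str K$. By \ref{C}, it suffices to complete an arbitrary induced cycle $\str C$ of $\str G$. List its vertices in cyclic order as $U^0,\dots,U^{\ell-1}$, starting from any word of least length. Put $m=|U^0|-1$ and $\sigma_k=U^k_m$ for $1\le k<\ell$. Observation~\ref{obs:emb} gives
\begin{equation}\label{eq:ends}
\tp(U^0,U^1)=\sigma_1,\qquad \tp(U^0,U^{\ell-1})=\sigma_{\ell-1}.
\end{equation}

Take new vertices $x_0,\dots,x_{\ell-1}$, and let $1\le k\le\ell-2$. Being adjacent, $U^k$ and $U^{k+1}$ equal $\varphi_W(u)$ and $\varphi_W(v)$ for some $W$ and some $u\ne v$. Thus $\sigma_k=t(z,u)$ and $\sigma_{k+1}=t(z,v)$ for $z=W_m$. By Lemma~\ref{lem:twin}\ref{tb}, there is a triangle $\str T_k$ on $\{x_0,x_k,x_{k+1}\}$ which embeds into $\str K$ and has
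\begin{equation}\label{eq:fan}
\tp(x_0,x_k)=\sigma_k,\quad \tp(x_0,x_{k+1})=\sigma_{k+1},\quad \tp(x_k,x_{k+1})=\tp(U^k,U^{k+1}).
\end{equation}
Consecutive triangles agree on their common side, and so all of them agree on $x_0$. Hence they are substructures of their union $\str F$.

The adjacency graph of $\str F$ is the path $x_1,\dots,x_{\ell-1}$ together with the vertex $x_0$ joined to all of it. Its only induced cycles are the triangles $\str T_k$, and these cover all its vertices and edges. So $\str F$ has a completion to $\str K$ by \ref{C}. By \eqref{eq:ends} and \eqref{eq:fan}, the bijection $U^k\mapsto x_k$ preserves the types of all adjacent pairs of $\str C$, and with them all one-vertex substructures. Composing it with the completion of $\str F$ gives a completion of $\str C$.
\end{proof}

We can now prove Theorem~\ref{thm:main}, with an explicit bound.

\begin{theorem}
Let $\str A$ be a finite substructure of $\str K$ with vertex set $A$, and let $d=(2|\Sigma|)^{|A|}$. The big Ramsey degree of $\str A$ in $\str K$ is less than $3\cdot d!$.
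\end{theorem}
\begin{proof}
Put $\Gamma=(\Sigma\times\{0,1\})^A$, so that $|\Gamma|=d$. We view a word in $\Gamma^*$ as a table with one row for each $a\in A$, whose entries are letters of $\Sigma$, marked or unmarked. For each $h\in\binom{\str K}{\str A}$, fix $N$ larger than all values of $h$ and define a word $X^h\in\Gamma^*$ of length $N$ as follows. The entry in row $a$ and column $z$ is $t(z,h(a))$, and it is marked exactly when $z=h(a)$.

For any parameter word $W$, the entry of $W(X^h)$ in row $a$ and column $i$ is $t(W_i,h(a))$. The first mark in this row is in column $m_W(h(a))<m_W(N)$. Reading the row up to and including that column gives $\varphi_W(h(a))$. Therefore \emph{the word $W(X^h)$ alone determines the map $\varphi_W\circ h$}.

Let $\chi$ be a finite colouring of $\binom{\str K}{\str A}$, and take $c$ from Lemma~\ref{lem:completion}. As $\str K$ is irreducible, every $c\circ\varphi_W$ is an embedding $\str K\to\str K$. By the previous paragraph, the rule
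\[
\chi'(W(X^h))=\chi(c\circ\varphi_W\circ h)\qquad\text{for all $W$ and $h$}
\]
is unambiguous. Extend it to a finite colouring $\chi'$ of $\Gamma^*$, take $W$ from Proposition~\ref{prop:words}, and put $f=c\circ\varphi_W$. Each embedding $\str A\to f(\str K)$ has the form $f\circ h$, and its colour $\chi'(W(X^h))$ depends only on $\pi(X^h)$. This is a word in $\Gamma^*$ without repeated letters, and there are $\sum_{i=0}^d d!/i!<3\cdot d!$ such words.
\end{proof}

\section{Proof of Proposition~\ref{prop:words}}\label{sec:words}
We adapt the ultrafilter method of Bergelson, Blass and Hindman~\cite{BBH}. Words that begin with a variable are handled by one-sided ideals in~\cite{HM}, chains of idempotents over growing alphabets appear in~\cite{CHS}, and the use of a minimal left ideal in Lemma~\ref{lem:idem} is as in~\cite[proof of Theorem 5.24]{BR}. The closing induction is the usual one for dual Ramsey theorems; compare~\cite{CS}.

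Let $S=\omega^*$, with concatenation as the operation. We use only the following basic facts about its Stone--\v Cech compactification $\beta S$; see~\cite[Chapters 2--4]{HS}.
\begin{itemize}
\item The compact Hausdorff space $\beta S$ is a semigroup with $S$ as a dense subsemigroup. The maps $p\mapsto pq$ for $q\in\beta S$ and $p\mapsto sp$ for $s\in S$ are continuous. The closure of a subsemigroup of $S$ is a subsemigroup.
\item A finite colouring of $S$ extends uniquely to a continuous colouring of $\beta S$, and a homomorphism $S\to S$ extends uniquely to a continuous homomorphism $\beta S\to\beta S$. We keep the same names for the extensions.
\item (Ellis--Numakura lemma.) Every non-empty closed subsemigroup of $\beta S$ contains an \emph{idempotent}, that is, an element $e$ with $ee=e$.
\end{itemize}
Let $S_j$ be the closure of $\{0,\dots,j\}^*$ in $\beta S$. For $i\le j$, let $\rho_{ij}$ be the homomorphism that replaces the letter $j+1$ by $i$ and keeps all other letters. It maps $S_{j+1}$ into $S_j$ and is the identity on $S_j$.

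\begin{lemma}\label{lem:idem}
There are $e_j\in jS_j$, $j\in\omega$, such that $e_j\,\rho_{ij}(e_{j+1})=e_j$ whenever $i\le j$.
\end{lemma}
\begin{proof}
Let $e_{-1}$ be the empty word. Given $e_{j-1}$, the set $S_je_{j-1}$ is a closed left ideal of $S_j$. By compactness and Zorn's lemma, it contains a minimal non-empty closed left ideal $I_j$ of $S_j$. The set $jI_j$ is a closed subsemigroup of $I_j$, and we choose $e_j$ to be an idempotent in it.

Since $e_{j+1}\in S_{j+1}e_j$, the idempotent $q=\rho_{ij}(e_{j+1})$ lies in $S_je_j\subseteq I_j$. Minimality gives $S_jq=I_j$. Hence $e_j=pq$ for some $p$, and $e_jq=pqq=e_j$.
\end{proof}

\begin{lemma}\label{lem:old}
For every finite alphabet $\Gamma$ and every finite colouring $\chi$ of $\Gamma^*$, there is a parameter word $W$ such that $\chi(W(Ua))=\chi(W(U))$ whenever the letter $a$ occurs in $U$.
\end{lemma}
\begin{proof}
For $x\colon\omega\to\Gamma$, let $\chi_x$ colour a word of $S$ by writing $x(j)$ in place of each $j$ and applying $\chi$. We choose the blocks of $W$ one at a time. Given $P=w_0\cdots w_{j-1}$, pick $w_j\in j\{0,\dots,j\}^*$ such that, for all $x$,
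\begin{equation}\label{eq:choice}
\chi_x(Pw_j)=\chi_x(Pe_j)\quad\text{and}\quad\chi_x(Pw_je_{j+1})=\chi_x(Pe_je_{j+1}).
\end{equation}
These are finitely many conditions on $w_j$, because the restriction of $\chi_x$ to $S_{j+1}$ depends only on $x(0),\dots,x(j+1)$. By continuity, each holds throughout a neighbourhood of $e_j$. As $e_j$ lies in the closure of $j\{0,\dots,j\}^*$, a suitable $w_j$ exists.

Now let $|U|=j+1$ and $a=U_i$. Put $P=w_0\cdots w_{j-1}$ and take $x$ with $x(0)\cdots x(j+1)=Ua$. Then $\chi_x=\chi_x\circ\rho_{ij}$ on $S$, and hence on $\beta S$. Lemma~\ref{lem:idem} gives $\rho_{ij}(Pe_je_{j+1})=Pe_j$. Using \eqref{eq:choice} for $j+1$ and for $j$, we obtain
\begin{align*}
\chi(W(Ua))=\chi_x(Pw_jw_{j+1})&=\chi_x(Pw_je_{j+1})=\chi_x(Pe_je_{j+1})\\
&=\chi_x(Pe_j)=\chi_x(Pw_j)=\chi(W(U)).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:words}]
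We show by induction on $k$ that, for every finite colouring $\chi$, some parameter word works for all $U$ with $|\pi(U)|\le k$. The case $k=0$ is trivial, and the case $k=|\Gamma|$ is the proposition.

For the step from $k$ to $k+1$, take $W$ from Lemma~\ref{lem:old}. Let $V$ be given by the induction hypothesis for the finite colouring
\[
\psi(X)=\bigl(\chi(W(Xa))\bigr)_{a\in\Gamma}.
\]
Suppose that $1\le|\pi(U)|\le k+1$. Let $a$ be the last letter of $\pi(U)$, and let $X$ be the part of $U$ before the first $a$, so that $\pi(U)=\pi(X)a$. By \ref{S1}, the word $V(U)$ begins with $V(X)a$, and no new letter appears after that. Removing the later letters one by one with Lemma~\ref{lem:old}, we get
\[
\chi(W(V(U)))=\chi(W(V(X)a)).
\]
The right-hand side is coordinate $a$ of $\psi(V(X))$. It depends only on $\pi(X)$ and $a$, that is, on $\pi(U)$. So the parameter word $Z$ from \ref{S2} is as required.
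\end{proof}

\end{document}
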